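# Deconfinement precedes Hagedorn: the critical temperature of $2+1$ confining strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gas of monopoles and $W$ bosons that describes the hot $SU(N)$ Georgi-Glashow model in $2+1$ dimensions, regularised on a lattice. The simple roots have a common $W$ mass $M_W$ and a common monopole action $4\pi\epsilon M_W/g^2$. We prove that at weak coupling the deconfinement temperature tends to $\frac{g^2}{4\pi}\frac{2+\epsilon}{1+2\epsilon}$, for every $N$ and every $\epsilon>0$. For $N=2$ this value was predicted by Kovchegov and Son. We also determine the exponential order of the string tension below the transition and of the screening mass above it. The exponent of the tension has a pole at the Hagedorn temperature $g^2/2\pi$, but the $W$ bosons, which are the $D0$ branes of the confining string, always destroy the string before this pole is reached.

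## 1 Introduction

A gas of strings has a limiting temperature [1]. Whether the confining string of a gauge theory lives long enough to reach it depends on what else the theory contains. The Georgi-Glashow model in $2+1$ dimensions is a natural place to ask the question, because it confines at weak coupling [2].

Kogan, Kovner and Schvellinger [3] identified the Hagedorn temperature of this string with the temperature $T_H=g^2/2\pi$ at which monopoles bind [4]. Building on [5], they argued that the string decays into $D0$ branes, the $W$ bosons, already at $T_H/2$. They asked whether deconfinement always comes first, in particular for very heavy branes or for larger $N$.

Kovchegov and Son [6] corrected the temperature for $SU(2)$. They equated the scales at which the two running fugacities become of order one, and obtained

$$T_c=\frac{g^2}{4\pi}\,\frac{2+\epsilon}{1+2\epsilon}.\tag{1}$$

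They point out that this is not a proof. The flow is perturbative, and it has to be stopped just where the phase is decided. For $N>2$ a perturbative flow with equal fugacities gave $g^2/4\pi$ [7]; the nature of that transition is discussed in [8].

The rigorous results known to us concern a single plasma, or a regime in which neither plasma is relevant. They include confinement in compact lattice QED at zero temperature [9] and the massless phases of Coulomb gases and clock models [10, 11]. Recently it was shown that a rough discrete Gaussian surface has effective temperature at least $8\pi$ [12]. Near (1), however, both plasmas are relevant, and their mutual interaction is a pure phase.

Here we prove (1) for the lattice version of the dimensionally reduced theory, and we extend it to all $N$. The dimensional reduction itself is taken from [5, 6, 7] and is not proved.

The method is a renormalisation group made of inequalities. Its main new step replaces the $W$ bosons by rare holes in the lattice, in the presence of the monopoles and without losing their scaling exponent. The underlying correlation inequalities are due to Ginibre, Fröhlich and Park [13], and Regev and Stephens-Davidowitz [14]. Proposition 4 is a counterpart for weak periodic potentials of the $8\pi$ bound of [12], which also applies these inequalities to boxes with free boundaries. Related block comparisons appear in [15].

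The paper is organised as follows. Section 2 defines the model, states the theorem and sets up the comparisons. Section 3 contains the proof. Section 4 returns to the string.

## 2 Monopoles and $D0$ branes on the lattice

### 2.1 The partition function and its dual

Let $r=N-1$, and let $\alpha_1,\dots,\alpha_r\in\mathbb R^r$ be the simple roots, with $|\alpha_i|^2=2$. They generate the root lattice $Q$. Its dual is the weight lattice $P$, and $P/Q=\mathbb Z_N$. For $v=\sum v_i\alpha_i$ write $\|v\|^2=\sum v_i^2$. Every nonzero $v\in Q$ has $|v|^2\ge2$. Put

$$t=\frac{4\pi T}{g^2},\qquad s=\frac{4\pi M_W}{g^2},\qquad z=e^{-\epsilon s},\qquad y=e^{-M_W/T}=e^{-s/t}.$$

Weak coupling means $s\to\infty$.

Let $\Lambda\subset\mathbb Z^2$ be a square centred at the origin, with its exterior counted as a face. The lattice spacing represents $1/T$. A configuration consists of the dual photon $\theta_x\in\mathbb R^r/Q$ on sites and its gradient $F_e\in\mathbb R^r$ on oriented edges, with $F\equiv d\theta \bmod Q$. The circulation $(dF)_f\in Q$ is the electric charge on the face $f$. The weight is

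$$e^{-\frac\pi t\sum_e|F_e|^2}\prod_f y^{\|(dF)_f\|^2}\prod_xV_z(\theta_x),\qquad V_z(\theta)=\sum_{m\in Q}z^{\|m\|^2}e^{2\pi i m\cdot\theta}.\tag{2}$$

This is the generalised Villain form [16] of the reduced theory of [5, 6, 7]. For $N=2$, setting $\theta=\sqrt2\,\chi/2\pi$ gives the kinetic term $g^2(\partial\chi)^2/8\pi^2T$, a monopole term $\cos2\chi$, and unit vortices of $\chi$. For $N>2$ a root of height $h$ has fugacities $z^h$ and $y^h$, corresponding to equally spaced Higgs eigenvalues.

Fix a weight $\mu\in P\setminus Q$. The magnetic correlator is

$$\mathcal M(x,x')=\langle e^{2\pi i\mu\cdot(\theta_x-\theta_{x'})}\rangle .$$

For faces $f,f'$ choose a cut $\gamma$, that is, an integer one-form with $d\gamma=\delta_f-\delta_{f'}$. The Polyakov loop correlator $\mathcal P(f,f')$ is the partition function with $F$ replaced by $F+\mu\gamma$ in the first factor of (2), divided by the original one. It does not depend on the cut, since $V_z$ is $P$-periodic.

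The model is self-dual. Write $F=d\theta+n$ with $n$ valued in $Q$, and insert

$$e^{-\pi|F|^2/t}\propto\int d\tilde F\,e^{-\pi t|\tilde F|^2+2\pi i\tilde F\cdot F},\qquad y^{\|v\|^2}=\int_{\mathbb R^r/Q} d\tilde\theta\,V_y(\tilde\theta)e^{-2\pi iv\cdot\tilde\theta}.$$

The sum over $n$ imposes $\tilde F\equiv d\tilde\theta\bmod P$ on the dual graph. The integral over $\theta$ imposes $d\tilde F\in Q$ and supplies $z^{\|d\tilde F\|^2}$. Hence $\tilde F-d\tilde\theta$ is closed modulo $Q$, and on the sphere it is exact. A $P$-valued shift of $\tilde\theta$ removes it. We recover (2), with

$$(t,z,y,\mathcal M,\mathcal P)\longleftrightarrow(1/t,y,z,\mathcal P,\mathcal M).\tag{3}$$

### 2.2 The critical temperature

Define

$$\lambda_m=\frac{\epsilon}{2-t},\qquad\lambda_W=\frac1{2t-1},\qquad t_c=\frac{2+\epsilon}{1+2\epsilon},$$

where an exponent is $+\infty$ if its denominator is not positive. Then $\lambda_m<\lambda_W$ exactly when $t<t_c$.

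**Theorem.** *Fix $N\ge2$, $\epsilon>0$, $t\ne t_c$ and $\delta>0$. For every sufficiently large $s$ there are $c,C>0$ such that the following hold for any two points, at distance $R$, and all sufficiently large $\Lambda$.*

*(i) If $t<t_c$, then $\mathcal M\ge c$ and*

$$c\exp\big(-Re^{-(\lambda_m-\delta)s}\big)\le\mathcal P\le C\exp\big(-Re^{-(\lambda_m+\delta)s}\big).\tag{4}$$

*(ii) If $t>t_c$, then $\mathcal P\ge c$, and $\mathcal M$ satisfies (4) with $\lambda_W$ in place of $\lambda_m$.*

*(iii) If the $W$ bosons are removed, $y=0$, then (i) holds for all $t<2$. For $t\ge2$ the lower bound in (4) holds with any fixed finite number in place of $\lambda_m$.*

We prove (i) for general fugacities $z=e^{-a_ms}$ and $y=e^{-a_Ws}$, with

$$\lambda_m=\frac{a_m}{2-t}<\lambda_W=\frac{a_W}{2-1/t}.$$

Part (ii) then follows from (3). Prefactors $e^{o(s)}$ in the fugacities change nothing.

### 2.3 Stronger and weaker systems

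A *Gaussian system* $(G,S)$ consists of a group and an action. The group is a finite product of copies of $\mathbb R$, $\mathbb Z$, $\mathbb R/\mathbb Z$ and finite cyclic groups. The action is a sum of squares of real homomorphisms, with $e^{-S}$ integrable. All homomorphisms are continuous. The model (2) is of this kind, because

$$\sum_m z^{m^2}e^{2\pi im\phi}\propto\sum_{\xi\equiv\phi\bmod1}e^{-\pi^2\xi^2/\log(1/z)}.\tag{5}$$

We say that $(G,S)$ *dominates* $(G',S')$ if there is a homomorphism $\rho:G\to G'$ with $S\ge S'\circ\rho$. Dropping terms, relaxing constraints, and forgetting variables that no longer appear all give dominated systems.

**Lemma 1** [13, 14]. *(a) Under domination, $\langle\chi\circ\rho\rangle\ge\langle\chi\rangle'\ge0$ for every character $\chi$ of $G'$.*

*(b) In any Gaussian system, $\langle\chi\chi'\rangle\langle\chi\bar\chi'\rangle\ge\langle\chi\rangle^2\langle\chi'\rangle^2$.*

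*Proof.* Pass to a covering group and add a small mass term, to be removed at the end. We may then assume that $G$ is a product of copies of $\mathbb R$ and $\mathbb Z$, and that the characters are $e^{ik\cdot g}$.

For two copies put $g=u-u'$ and $g'=u+u'$. Then $u,u'$ range independently over a common coset $\mathfrak c$ of $G$ in $\frac12G$. For even weights $w,w'$,

$$\langle\cos k\cdot g\rangle_w-\langle\cos k\cdot g\rangle_{w'}\propto\sum_{\mathfrak c}\iint w(u-u')\,w'(u+u')\sin (k\cdot u)\sin (k\cdot u').\tag{6}$$

This is nonnegative if $w(u-u')w'(u+u')$ is a positive semidefinite kernel.

For $w=e^{-S}$ and $w'=e^{-S'}$ with $S\ge S'$, the kernel has the form $h(u)h(u')e^{2(S-S')(u,u')}$, which is positive semidefinite. For general $\rho$, apply this on $G\times G'$ to the actions

$$(S-S'\circ\rho)(g)+S'(g')+\omega|g'-\rho g|^2,$$

with $\omega$ increasing from $0$ to $\infty$.

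Finally let $I_{\mathfrak c}(k)=\int_{\mathfrak c}e^{-2S(u)+ik\cdot u}$, which is real and even. The same substitution gives

$$\langle e^{ik\cdot g}\rangle\langle e^{il\cdot g}\rangle\propto\sum_{\mathfrak c}I_{\mathfrak c}(k+l)I_{\mathfrak c}(k-l).$$

Taking $l=0$ proves positivity, and Cauchy-Schwarz proves (b). ∎

Let $X$ be a real homomorphism. Expanding $e^{iuX}$ in $u$ shows that variances decrease in the dominating system. Part (b), with $\chi'=e^{iuX}$ where appropriate, gives

$$\begin{gathered}\operatorname{Cov}(\operatorname{Re}\chi,\operatorname{Re}\chi')\ge0,\qquad\operatorname{Cov}(\operatorname{Re}\chi,X^2)\le0,\\ \partial_u^2\log\langle\chi e^{iuX}\rangle\ge-\operatorname{Var}X,\qquad\langle\chi e^{iX}\rangle\ge\langle\chi\rangle^2e^{-\operatorname{Var}X}.\end{gathered}\tag{7}$$

The third inequality assumes $\langle\chi\rangle>0$. The fourth uses $\langle e^{iX}\rangle\ge e^{-\operatorname{Var}X/2}$, which follows from the third with $\chi=1$.

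Lemma 1 and (3) also show that $\mathcal P$ increases with $t$ and $\mathcal M$ decreases. The confining temperatures therefore form an interval, and the theorem says that its endpoint tends to (1).

The next lemma trades the energy of a charge for a small probability that the charge is allowed at all.

**Lemma 2.** *Let $v_1,\dots,v_l:G\to Q$ be homomorphisms, and suppose that*

$$S=S'+\sum_j\beta(v_j),\qquad S'\ge\sum_j\|v_j\|^2,$$

*where $\beta$ is a positive quadratic form with $\sum_{v\ne0}e^{-\beta(v)}\le\frac12$. Let $\langle\cdot\rangle_{\mathcal A}$ denote the system with action $S'$ and constraints $v_j=0$ for $j\notin\mathcal A$. There is a random set $\mathcal A$ such that $\langle\chi\rangle\ge\mathbb E\langle\chi\rangle_{\mathcal A}$ for every character. It can be coupled to lie inside an independent Bernoulli set of density $C\max_{v\ne0}e^{-\beta(v)}$, where $C$ depends only on $N$.*

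*Proof.* Put $q=2\max_{v\neq0}e^{-\beta(v)}\le\frac12$. Replace each $e^{-\beta(v_j)}$ by $q+(1-q)\delta_{v_j,0}$. By (6) and the Schur product theorem, this lowers every $\langle\chi\rangle$ provided that

$$q\,e^{-\beta(u-u')}+(1-q)\,e^{-\beta(2u)}\delta_{u,-u'}$$

is positive semidefinite on each coset of $Q$ in $\frac12Q$. The first operator is at least $q/2$. The second has norm at most $q/2$, apart from a positive diagonal entry at $u=0$. So the condition holds.

Expanding the product now gives a mixture of the systems $\langle\cdot\rangle_{\mathcal A}$. By Poisson summation, a Gaussian integral over a coset is at most the integral over the subgroup. Applied to $S'-\|v_j\|^2$, this shows that releasing $v_j$ multiplies the partition function by at most $\sum_ve^{-\|v\|^2}$. Given all the other indices, $j\in\mathcal A$ therefore has probability at most $Cq$. Revealing the indices one at a time gives the coupling. ∎

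## 3 Which plasma wins?

We follow both plasmas up to a length between $e^{\lambda_ms}$ and $e^{\lambda_Ws}$. At that length the monopoles produce a potential of fixed strength, while the $W$ bosons have become rare defects. We begin with a single scalar component and no $W$ bosons.

### 3.1 The monopoles grow

A *pin* is a Gaussian system with a homomorphism $h$ onto $\mathbb R/\mathbb Z$. Write $w(m)=\langle e^{2\pi imh}\rangle$. To *attach* the pin to a variable $\phi$, take an independent copy and impose $h\equiv\phi \bmod 1$. This multiplies the weight by $\sum_mw(m)e^{2\pi im\phi}$. Domination between pins is required to respect $h$, so it is preserved by attachment.

A pin has *strength* $z$ if $w(1)=z$ and $\sum_{m\ge2}w(m)\le z$. The potential (5) is a pin of strength $z$ when $z\le\frac12$. Adding independent Gaussian noise to $h$ gives a dominated pin of any smaller positive strength.

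A *free box* of side $M$ is a real field $\phi$ on an $M\times M$ square, modulo a common integer shift, with action $\frac\pi{2t}\sum(\nabla\phi)^2$ and the same pin attached at every site. This is the action of $\phi=\alpha_i\cdot\theta$ in (2). Let $\phi_R$ and $\phi_L$ be the means over the right and left sides. The box is itself a pin, with $h=\phi_R$.

We need two estimates on blocks. Let $1/\eta$ be an odd integer. Tile the plane by blocks $B$ of side $b$, each with a central square of side $\eta b$. Let $\bar\phi_B$ be the mean over those sites whose row and column both miss the central square. For adjacent blocks, write $\bar\phi_{B'}-\bar\phi_B$ as an average of sums along straight paths of length $b$. Each edge lies on at most $(1-\eta)b$ paths, so Cauchy-Schwarz gives

$$\sum_{B\sim B'}(\bar\phi_B-\bar\phi_{B'})^2\le\frac1{1-\eta}\sum_{e\text{ not inside a central square}}(\nabla_e\phi)^2.\tag{8}$$

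Each edge enters these block differences with coefficient $O(1/b)$.

The second estimate is the discrete trace inequality. If $I\subset B$ is a lattice segment of length comparable to $b$, the mean $\phi_I$ satisfies

$$(\phi_I-\bar\phi_B)^2\le C\sum_{e\subset B}(\nabla_e\phi)^2,\tag{9}$$

with $C$ independent of $b$. When $I$ is a side of $B$ or of the central square, the edges inside the central square are not needed.

**Lemma 3.** *Let $t<2$ and $0<\delta<2-t$. There are an integer $n\ge3$ and $\tau>0$ with the following property. If $M$ is a power of $n$, a free box with pins of strength $z\le\tau$ dominates a pin of strength $\min(\tau,zM^{2-t-\delta})$.*

*Proof.* The case $M=1$ is immediate. Put $n=b_0/\eta$, and cut a box of side $nM$ into $b_0^2$ blocks whose central squares have side $M$. Keep the whole action inside the central squares. By induction each dominates a pin of some strength $z'\le\tau$.

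Use a fraction $1-\eta$ of the remaining action in (8), and the rest in (9). The dominated system has a Gaussian field $\psi$ on a $b_0\times b_0$ square, with parameter $t'=t/(1-\eta)^2$. The pins are attached at $\psi_B+\xi_B$, and the output is $h=\psi_R+\xi_0$. The $\xi$'s are independent Gaussians of variance $C(\eta)\ge1$.

Keep only the $J\asymp b_0^2$ pins in the middle ninth. Before they are attached, the variables $\psi_B+\xi_B-h$ are Gaussian and independent of $h$. The standard lattice Green function estimate shows that their covariance $\Gamma$ obeys

$$1\le2\pi^2\Gamma_{BB}\le t'\log b_0+C(\eta).$$

The new Fourier coefficients are $Z_m/Z_0$, where

$$Z_m=\sum_{\sum m_B=m}e^{-2\pi^2\mathbf m\cdot\Gamma\mathbf m}\prod_Bw(m_B).$$

Put $H=\sum_Be^{-2\pi^2\Gamma_{BB}}\ge c(\eta)b_0^{2-t'}$. All terms are nonnegative, so $Z_1\ge z'H$. Terms with a single nonzero entry contribute at most $e^{-3}z'H$ to $\sum_{m\ge2}Z_m$. Terms with several nonzero entries have total at most $(4Jz')^2$ when $4Jz'\le1$.

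For small $\tau=\tau(\eta,b_0)$ we conclude that $Z_0\le2$ and $\sum_{m\ge2}Z_m\le Z_1$. The new strength is thus at least $z'H/2$. Choosing $\eta$ small and then $b_0$ large makes this at least $n^{2-t-\delta}z'$. Adding noise gives the stated value. ∎

### 3.2 Weak pinning becomes strong pinning

Lemma 3 stops at a small strength $\tau$, which is where perturbative flows also stop. The following argument carries us to strong coupling.

**Proposition 4.** *Fix $t<2$ and $0<z\le\tau$. In free boxes of side $M=n^k$, as $k\to\infty$, the variance of the difference of any two side means tends to zero, and $\langle\cos2\pi\phi_R\rangle\to1$. The convergence is uniform over pins of strength $z$.*

*Proof.* Put $X=\phi_R-\phi_L$, $A_k=\operatorname{Var}X$ and $w_k=\langle\cos2\pi\phi_R\rangle$. Lemma 3 gives $w_k\ge z$. Differences of side means have bounded variance, by comparison with the field without pins.

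*Gluing boxes.* Cut a box of side $nM$ into $n^2$ boxes of side $M$. Let $Y_e$ be the jump of the side mean across an interface $e$. The edges of that interface have action at least $\frac{\pi M}{2t}Y_e^2$.

Take a bounded flow $f_e$ on the array of boxes, with integer divergence. For decoupled boxes, $W=\sum_ef_eY_e$ is still defined modulo one. Use half of the interface action to retain independent Gaussian copies of the $Y_e$, of variance $O(1/M)$. For large $M$ the other half exceeds the action of the pin (5), with parameter $\frac12$, attached at $W$. So the large box dominates the system of independent small boxes weighted by

$$U(W)=\sum_m2^{-m^2}e^{2\pi imW}\le3.\tag{10}$$

*The variance $A_k$ tends to zero.* In the large box, $nX$ equals $\Sigma=\sum_BX_B$ plus a sum of jumps. By (7), every harmonic of (10) lowers the variance of $\Sigma$. Keeping the first harmonic,

$$n^2A_{k+1}\le n^2A_k+\tfrac13\operatorname{Cov}(\Sigma^2,\cos2\pi W)+C/M,\tag{11}$$

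where the covariance is taken for independent boxes.

Write $\Phi(u)=\langle e^{2\pi i(W+u\Sigma)}\rangle=\prod_B\Phi_B(u)$. Differentiating twice,

$$-4\pi^2\operatorname{Cov}(\Sigma^2,\cos2\pi W)=\Phi(0)\Big[(\log\Phi)'(0)^2+\sum_BE_B\Big].\tag{12}$$

Here $E_B=(\log\Phi_B)''(0)+4\pi^2A_k$ is nonnegative by (7). For the flows used below, each box contributes to $W$ either $0$ or $\pm\phi_R$, plus a term of bounded variance. Hence $\Phi(0)\ge c$, again by (7).

To choose the flow, consider in a single box

$$\Psi(u)=\langle e^{2\pi i[(1-u)\phi_R+u\phi_L]}\rangle,\qquad E(u)=(\log\Psi)''(u)+4\pi^2A_k\ge0.$$

Reflection gives $\Psi(u)=\Psi(1-u)$, and therefore

$$(\log\Psi)'(0)=2\pi^2A_k-\tfrac12\int_0^1E(u)\,du.$$

One of two alternatives must hold.

- $(\log\Psi)'(0)\ge\pi^2A_k$. Send a unit flow across one vertical interface. The two boxes concerned each have $\Phi_B(u)=\Psi(-u)$, and the other factors are even. Thus $|(\log\Phi)'(0)|\ge2\pi^2A_k$.
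- $E(u)\ge2\pi^2A_k$ for some $u\in[0,1]$. Take three consecutive boxes in a row. Let the middle one send $1-u$ to its right neighbour and $u$ to its left neighbour. Route the latter part to the right neighbour through an adjacent row. The middle box then has $E_B=E(u)$.

Since $A_k$ is bounded, (11) and (12) give in either case

$$A_{k+1}\le A_k-cA_k^2+Cn^{-k}.$$

Hence $A_k\to0$ uniformly.

*All side means agree.* Let $D_k$ be the variance of $\phi_R-\phi_{\rm av}$, where $\phi_{\rm av}$ is the mean over the whole box. Up to jumps, this difference for the large box is

$$n^{-2}\sum_B\big[(\phi_R-\phi_{\rm av})_B+(i_B-1)X_B\big],$$

where $i_B$ is the column number of $B$. Decoupling the boxes gives $D_{k+1}\le2D_k/n^2+2A_k+C/M$. So $D_k\to0$, and by symmetry all four side means approach $\phi_{\rm av}$.

*Their common value is an integer.* By the last step, the right mean of the large box differs from that of any small box by a term of vanishing variance. Use (10) with $W=\phi_{R,1}-\phi_{L,2}$ for two adjacent boxes. Every harmonic raises $\langle\cos2\pi\phi_{R,1}\rangle$, by (7). For the first harmonic,

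$$\operatorname{Cov}(\cos2\pi\phi_{R,1},\cos2\pi W)=w_k\operatorname{Var}(\cos2\pi\phi_R)\ge\tfrac12w_k(1-w_k^2)^2,$$

since Lemma 1(b) gives $\langle\cos4\pi\phi_R\rangle\ge w_k^4$. Therefore

$$w_{k+1}\ge w_k+\tfrac16w_k(1-w_k^2)^2-o(1).$$

Together with $w_k\ge z$, this forces $w_k\to1$ uniformly. ∎

### 3.3 The $D0$ branes are thinned out

We first turn $\mathcal P$ into a probability. Remove the factors $y^{\|dF\|^2}$ at $f$ and $f'$. In the dual model this adds constraints, so it increases $\mathcal P$. Now introduce a variable $j\in P/Q$ and require $F\equiv d\theta+j\gamma\bmod Q$. In this *twisted* Gaussian system,

$$\mathcal P\le\frac{\Pr(j\ne0)}{\Pr(j=0)}.\tag{13}$$

The probability $\Pr(j=0)$ is an average of expectations of characters, so Lemmas 1 and 2 apply to it. We use the twisted system to bound $\mathcal P$ and the untwisted one to bound $\mathcal M$.

A *diluted model* is specified by a set $D\subset\mathbb Z^2$ of defects. We delete these sites and their edges, and impose $dF=0$ on each plaquette with no deleted corner. The action is $\frac\pi t\sum|F|^2$. At every remaining site a pin is attached to each $\alpha_i\cdot\theta$.

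There is always a deterministic set $D_0$ of defects. It consists of the exterior of $\Lambda$, a boundary layer of bounded width and, in the twisted case, bounded neighbourhoods of the two sources.

**Proposition 5.** *Let $0<\lambda<\lambda_W$, and let $t_+>t$ be sufficiently close to $t$. For large $s$ there is a diluted model with parameter $t_+$, on a lattice of spacing $\ell=e^{\lambda s+o(s)}$, with the following properties. Primes refer to this model, and $\mathbb E$ averages over its defects.*

1. *Outside $D_0$ the defects are independent, with a density that tends to zero as $s\to\infty$.*
2. *We have $\Pr(j=0)\ge\mathbb E\Pr'(j=0)$ and $\mathcal M(x,x')\ge c(s)\,\mathbb E\mathcal M'(\bar x,\bar x')$. Here $\bar x$ is the coarse site containing $x$, and $\mathcal M'=0$ if either site is deleted.*
3. *If $\lambda>\lambda_m$, the pins have a positive strength independent of $s$. Otherwise we omit them.*

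*Proof.* Drop the weight of the exterior face. For the model on the dual graph, delete the exterior vertex as well. Apply Lemma 2 to the remaining face charges, with $\beta(v)=(\log(1/y)-1)\|v\|^2$. Delete one corner of each face in the Bernoulli set. This gives a diluted model with independent defects of density $y_0\le Cy$ and pins of strength $z_0=z$.

We make $K$ blocking steps, each with block side $b=e^{\lambda s/K+o(s)}$, a multiple of $1/\eta$. The integer $K$ is fixed below. We then choose $\eta$ so that $t/(1-\eta)^{3K}\le t_+$. Neither depends on $s$.

Before step $k$, assume that each site is a random defect with probability at most $y_k$. Assume also that these events are independent on sets more than $30$ apart, in the maximum norm.

*Thinning.* Group the random defects into clusters by joining those within distance $10b$. Call a cluster small if its diameter is at most $60$. A defect in any other cluster has a second defect at a distance greater than $30$ and at most $11b$. A given site is such a defect with probability at most $Cb^2y_k^2$.

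For each small cluster more than $2b$ from $D_0$, delete the square of radius $60$ about its lexicographically first site. Let $v\in Q$ be the circulation around this hole. The annuli extending from the holes to radius $b$ are disjoint and intact. The standard capacity estimate for a lattice annulus gives

$$\sum_{\rm annulus}|F|^2\ge\frac{\log b-C}{2\pi}|v|^2.$$

Lemma 2 therefore applies with $\beta(v)=|v|^2(\log b-C')/2t_+$. The holes that may still carry charge are among those selected by independent coins, one placed at each site, of probability

$$q=Cb^{-1/t_+}.$$

Every other hole has $v=0$, and its annulus retains its full action.

Declare a block to be a new random defect if it lies within $2b$ of a selected small cluster or of a cluster that is not small. Blocks within $5b$ of $D_0$ form the new $D_0$. Then

$$y_{k+1}\le Cb^2y_k\big(b^{-1/t_+}+b^2y_k\big).\tag{14}$$

The status of a block depends only on the old defects and the coins within $13b$ of it. The independence assumption is therefore preserved.

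*Blocking.* Each retained block meets at most one hole, which is neutral and of bounded size. Near such a hole $F=d\phi$. Fill the hole by giving $\phi$ its value at one boundary corner. The added edges have energy at most a constant times that of the boundary cycle.

Now $F$ has a primitive on every retained block, adjacent pair of blocks, and $2\times2$ group of blocks. Define $\bar F_{BB'}=\bar\phi_{B'}-\bar\phi_B$ using a common primitive. Define $\bar\theta_B=\bar\phi_B\bmod Q$ using the primitive on $B$ that lifts $\theta$. In the twisted case use the lift of $\theta+jk_B$, where $k_B$ is the primitive of $\gamma$ vanishing at the centre of $B$.

Then $\bar F\equiv d\bar\theta+j\bar\gamma \bmod Q$, where $\bar\gamma$ is the sum of $\gamma$ between block centres. This is a cut joining the images of the sources. Also $d\bar F=0$ on intact coarse plaquettes. We have thus defined a homomorphism to the coarse configurations.

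In the central square of each retained block choose $r$ disjoint boxes that avoid the hole. Their common side is a power of $n$ comparable to $b$, where $n$ comes from Lemma 3 for $t_+$. Keep only the pins of type $i$ in the $i$th box.

Split the action into fractions $1-\eta$ and $\eta$. The first fraction supplies (8) outside the central squares, and the actions of the $r$ boxes inside them. The filled edges change the vector of block differences by at most $C/b$ times the square root of the original energy. This follows from the $O(1/b)$ coefficients noted after (8). The second fraction pays for this error. Through (9) it also ties the right mean of the $i$th box to $\alpha_i\cdot\bar\theta_B$, up to Gaussian noise of bounded variance.

For large $b$, the system therefore dominates the coarse diluted model with

$$t_{k+1}=\frac{t_k}{(1-\eta)^3},\qquad z_{k+1}=c\min\big(\tau,z_kb^{2-t_+-\delta'}\big).\tag{15}$$

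The second formula is Lemma 3, with any small fixed $\delta'>0$. It is needed only when $\lambda>\lambda_m$.

*The magnetic observable.* Suppose no defect lies within $10b$ of either marked point. A small part of the second fraction then also controls $\zeta=\phi(x)-\bar\phi_B$ and its analogue $\zeta'$ at $x'$. They become independent Gaussians of variance $C(b)$ in the dominated system. As $\theta_x\equiv\bar\theta_B+\zeta$, the correlator loses only a factor $c(b)>0$.

If this condition fails for a marked point at any step, we delete its image on the final lattice. This has probability at most $C\sum_kb^2y_k$.

*Iteration.* Put $\nu=\max(0,2-1/t_+)$. Since $\lambda<\lambda_W$, for $t_+$ close to $t$ we have $\Delta=a_W-\nu\lambda>0$. Choose $K$ so that

$$(2+1/t_+)\lambda/K<\Delta/2.$$

Induction in (14) gives, for all $k\le K$,

$$y_k\le C^{k+1}b^{k\nu}y\le e^{-\Delta s+o(s)},\qquad b^2y_k\le b^{-1/t_+}.$$

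The final defects, including the two possible extra deletions, have a bounded range of dependence and probabilities tending to zero. By the theorem of Liggett, Schonmann and Stacey [17], such a random set can be coupled inside an independent Bernoulli set whose density tends to zero. Deleting the additional sites only weakens the system. This proves 1 and 2, with $\ell=b^K$.

If $\lambda>\lambda_m$, choose $t_+$ and $\delta'$ so that $(2-t_+-\delta')\lambda>a_m$. Iterating (15) gives

$$z_K\ge c'\min(\tau,z\ell^{2-t_+-\delta'})=c'\tau$$

for large $s$. This proves 3. ∎

### 3.4 The string tension

We now prove part (i) of the theorem. Choose $\lambda$ with $\lambda_m<\lambda<\min(\lambda_W,\lambda_m+\delta)$, and apply Proposition 5 with $t_+<2$.

*Reduction to $\mathbb Z_N$ spins.* Take a large square inside the boundary layer of the coarse lattice, and tile it by boxes of side $M$. Delete every box that contains a defect. Call an interface *present* if both of its boxes remain.

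The action on a present interface is at least $\kappa|Y|^2$, where $Y$ is the mean of $F$ across it and $\kappa\le\pi M/t_+$. Keeping only this term gives independent boxes whose side means are coupled by

$$g_\kappa(u)=\sum_{v\in Q}e^{-\kappa|u-v|^2}.$$

Across the cut the argument is shifted by $j\gamma$. We will choose $\kappa$ large, then $M$, then $s$.

Since $g_\kappa\propto g_{2\kappa}*g_{2\kappa}$, we can insert an angle $\omega_e\in\mathbb R^r/Q$ in the middle of each present interface. Apply Proposition 4 to each component $\alpha_i\cdot\theta$, using Lemma 1 to discard the other components. Together with $P/Q$ symmetry, it shows that the four side means of a box converge in law to $(\sigma,\sigma,\sigma,\sigma)$, with $\sigma$ uniform in $P/Q$.

The function $g_{2\kappa}$ is continuous and strictly positive. For large $M$, integrating out a box therefore gives

$$r_B(\omega)\,\frac1N\sum_{\sigma_B\in P/Q}\ \prod_{e\subset\partial B\text{ present}}g_{2\kappa}(\omega_e-\sigma_B),\qquad\tfrac12\le r_B\le2.\tag{16}$$

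The factor $r_B$ is invariant under a common shift of its arguments by $P$. We regard the $\sigma_B$ as spins, and give the deleted boxes free spins.

*Contours.* Put $\nu=d\sigma+j\gamma$. For an interface directed from $B$ to $B'$, put $\omega'_e=\omega_e-\sigma_B$. Its weight is $g_{2\kappa}(\omega'_e)g_{2\kappa}(\omega'_e-\nu_e)$. By shift invariance, $r_B$ and $r_{B'}$ depend on this interface only through $\omega'_e$ and $\omega'_e-\nu_e$.

Let $\Gamma$ be a set of interfaces on which $\nu\ne0$, and compare $\nu$ with the configuration obtained by setting it to zero on $\Gamma$. Bound the adjacent factors $r_B$ by (16) and integrate over $\omega'_e$ for $e\in\Gamma$. The ratio of the two weights is at most $\prod_{e\in\Gamma}p_e$, where

$$p_e=16\max_{\sigma\in P/Q,\ \sigma\ne0}\frac{g_\kappa(\sigma)}{g_\kappa(0)}$$

for a present interface, and $p_e=1$ otherwise.

At least $|\Gamma|/7$ of the interfaces have pairwise disjoint boxes, so their defects are independent. Only boundedly many touch $D_0$. For any prescribed $p>0$, our choices of $\kappa$, $M$ and $s$ therefore ensure

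$$\mathbb E\prod_{e\in\Gamma}p_e\le Cp^{|\Gamma|}.\tag{17}$$

View the support of $\nu$ as a set of dual edges, connected through interior faces. There are at most $(CN)^k$ labelled components of size $k$ through a given face.

If $j\ne0$, conservation of $\mathbb Z_N$ flux forces the components at the sources to join each other or to reach the boundary. Erasing them gives an allowed configuration with $j=0$. For large $\Lambda$ they contain at least $R/M\ell-C$ edges. Summing (17) gives

$$\mathbb E\Pr{}'(j\ne0)\le Ce^{-R/M\ell}.$$

With (13), Proposition 5 and $\mathcal P\le1$, this proves the upper bound in (4).

*Magnetic order.* In the untwisted system any component can be erased. The spins of two boxes can differ only if a component surrounds one of them, or runs from a fixed path between them to the boundary. By (17), the first event has arbitrarily small probability, uniformly in $R$. The probability of the second vanishes as $\Lambda$ grows.

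Choose interfaces $e,e'$ leaving the boxes that contain $\bar x,\bar x'$. With probability close to one both are present and have $\nu=0$. By (16), the conditional density of $\omega'_e$ is then at most $16g_{2\kappa}^2/\int g_{2\kappa}^2$, which concentrates at zero for large $\kappa$. Hence

$$\mathbb E\Big[\mathbf 1_{e,e'\text{ present}}\,\langle e^{2\pi i\mu\cdot(\omega_e-\omega_{e'})}\rangle\Big]\ge\tfrac12 .$$

The difference $\theta_{\bar x}-\omega_e$ lifts to a real homomorphism of variance at most $C(M,\kappa)$, and likewise at $\bar x'$. The last inequality in (7), followed by Jensen's inequality, gives $\mathbb E\mathcal M'\ge c$. Thus $\mathcal M\ge c(s)$.

*The lower bound in (4).* By (3), $\mathcal P$ is the magnetic correlator of the dual model, whose vortices are the monopoles. Apply Proposition 5 to that model, without pins, for any $0<\lambda<\lambda_m$.

On the coarse lattice keep only a shortest path between the marked sites. Its length is $L\le2R/\ell+2$, and it contains no defect with probability at least $2^{-L-1}$. Along an intact path the increments are independent Gaussians, so the correlator is at least $e^{-CL}$. Therefore

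$$\mathcal P\ge c(s)\,e^{-CR/\ell}.$$

Taking $\lambda>\lambda_m-\delta$ finishes (i), and (3) gives (ii).

The last argument uses no $W$ bosons and allows every finite $\lambda$ when $t\ge2$. It gives the lower bounds on $\mathcal P$ in (iii). The remaining claims of (iii) follow from (i) with $a_W$ large, since by Lemma 1 and (3) setting $y=0$ increases $\mathcal M$ and decreases $\mathcal P$. ∎

## 4 Discussion

The decay rate of $\mathcal P$ is the string tension $\sigma(T)$ in units of $T^2$. With $S_0=4\pi\epsilon M_W/g^2$, the theorem gives

$$\log\frac{\sigma(T)}{T^2}=-\frac{S_0}{2(1-T/T_H)}\,(1+o(1))\qquad(T<T_c),$$

and $\sigma=0$ above $T_c$. For $N=2$ this exponent, and the corresponding screening exponent above $T_c$, are those anticipated in [6].

Without $D0$ branes the same law holds all the way to $T_H$, where the exponent diverges. This gives a precise form to the identification in [3] of the Hagedorn point with monopole binding. With the branes, the exponent is unchanged below $T_c$, but the law ends at the finite value $-(1+2\epsilon)s/3$.

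The ratio of the two temperatures is

$$\frac{T_c}{T_H}\to\frac{2+\epsilon}{2+4\epsilon}\in\Big(\frac14,1\Big).$$

The value $\frac12$ used in [3] is the case $\epsilon=1$. Making the branes heavy relative to the monopole action means taking $\epsilon$ small. This moves $T_c$ towards $T_H$, but for no fixed $\epsilon>0$ does it get there. Nor does the ratio depend on $N$. Within this model, then, deconfinement does always precede the Hagedorn transition at weak coupling. Any intermediate phase, such as the massless phase of a clock model, has a width in $T/g^2$ that tends to zero.

Our result concerns the reduced lattice theory (2), with $N$ fixed before the weak coupling limit. It says nothing about the order or universality class of the transition inside the shrinking window around $T_c$. Unequal masses for the simple roots also remain to be treated. There the photons acquire their masses at different scales, and the argument would have to be repeated in stages.
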